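\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\Sp}{Sp}

\title{Galois groups of fully real Hurwitz problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14N10, 14P25; Secondary 14H30, 20F36}
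\keywords{Real Hurwitz numbers, real enumerative geometry, Galois groups, braid groups}

\begin{document}

\begin{abstract}
A Hurwitz problem is fully real if all the covers it counts are real. We prove that every fully real Hurwitz problem over the sphere is solvable by radicals, whatever the degree, the genus and the ramification profiles. For real branch points, we determine the structure of the universal group that governs such problems. We also treat real targets of positive genus. As an application, no Hurwitz problem of degree at least three with at least three simple branch points is fully real.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Result}
The number of real covers of a real curve with given ramification depends on the position of the branch points. We ask when it can reach the number of complex covers. If it does, we call the Hurwitz problem \emph{fully real}. We show that this property, at a single position of the branch points, imposes severe restrictions on the Galois group of the problem.

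\begin{itemize}
\item If the target is a sphere, the Galois group of a fully real Hurwitz problem has a nilpotent normal subgroup whose index is a power of two. In particular, \emph{the problem is solvable by radicals}. For a target of genus $h\ge1$, the Galois group is, modulo a normal $2$-subgroup, a quotient of $\Sp_{2h}(\F_2)$ (corollary \ref{cor:galois}).
\item Consider the finite unramified covers of $M_{0,n}$, defined over $\R$, whose fibre over a given configuration of $n$ real points is totally real. Their monodromy groups are the finite quotients of one group $G_n$. Its commutator subgroup has index $2^{n(n-3)/2}$ and is torsion-free and nilpotent, of Hirsch length $2^{n-1}-1-\binom n2$ (theorem \ref{thm:main}).
\item A Hurwitz problem of degree at least three with at least three simple branch points is never fully real. The target, its real structure, the other profiles and the position of the branch points are arbitrary (theorem \ref{thm:simple}). Three is optimal (example \ref{ex:two}).
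\end{itemize}

We do not classify the fully real problems with at most two simple branch points, and we do not estimate the proportion of real covers.

\subsection{Motivation and background}
Markwig and Rau \cite{MR15} compute real Hurwitz numbers by a tropical correspondence theorem, and they illustrate how these numbers vary with the branch points. One would like to know how small and how large they can be.

\subsubsection{Real Hurwitz numbers}
Most subsequent work concerns lower bounds. Itenberg and Zvonkine \cite{IZ18} and El Hilany and Rau \cite{ER20} obtain them from invariant signed counts. Rau \cite{Rau19} and Ding, Li, Liu and Yan \cite{DLLY26} obtain them tropically. In these cases the real and complex numbers are often logarithmically equivalent. Exact real counts are available for generic rational functions \cite{SV03}, and for Galois covers through the description of complex conjugation by Fried and D\`ebes \cite{FD90} and the character formulas of Cadoret \cite{Cad05}. Such formulas allow one to test a given problem for full reality. We are not aware of an earlier structural restriction valid for all Hurwitz problems.

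Our starting point is the gluing step in \cite{MR15}. A circle of the source which is invariant under the involution and has degree $\omega$ over its image can be glued in $\omega$ ways, of which at most two are real. In terms of monodromy, conjugation inverts the Dehn twist along an invariant circle of the target. So in a fully real problem, this twist and all its conjugates act with order at most two. We work out what these relations imply.

\subsubsection{Full reality and Galois groups}
Fulton \cite{Ful84} asked how many solutions of an enumerative problem can be real; see \cite{Sot11} for a survey. In general, a large Galois group is no obstacle. The $3264$ conics tangent to five conics have the full symmetric group as Galois group \cite{Har79}, and they can all be real \cite{RTV97}. Schubert problems on Grassmannians are fully real, too \cite{Vak06}. Every finite group generated by involutions is the monodromy group of a cover of $\mathbb P^1$ with real branch points and a totally real fibre \cite{FD90}.

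Hurwitz problems behave differently because Hurwitz spaces are unramified over the moduli space of the pointed target. Their Galois groups are often very large \cite{EEHS91,RV15}. For four real branch points, conjugation on Hurwitz curves is studied in \cite{BF02}, and our restriction reduces to the fact that two involutions generate a dihedral group. The new phenomenon begins with five points. For targets of positive genus we rely on a theorem of Humphries \cite{Hum92}.

\subsection{Organization of this paper}
Section \ref{sec:covers} defines the Galois group of a Hurwitz problem and the quotient of the mapping class group through which it factors in the fully real case. Section \ref{sec:loops} studies the part of this quotient that comes from moving one point. Section \ref{sec:main} proves the structure theorem. Section \ref{sec:simple} applies it to problems with simple branch points and gives examples.

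\section{Real covers and Galois groups}\label{sec:covers}

Let $\DD$ be a closed connected oriented surface of genus $h$ with an orientation-reversing involution $\iota$. Fixed points of $\iota$ are called \emph{real}. Let $\PP\subset\DD$ be an $\iota$-invariant set of $n$ points. For each $p\in\PP$ fix a partition $\mu_p$ of $d$, with $\mu_{\iota(p)}=\mu_p$. Denote by $\HH$ the set of isomorphism classes of connected covers $f:\CC\to\DD$ of degree $d$ with profile $\mu_p$ over $p$ and no other ramification. We refer to these data as a \emph{Hurwitz problem}, and we always assume $\HH\neq\emptyset$.

\begin{definition}
A \emph{real structure} on $f$ is an involution $\iota_\CC$ of $\CC$ with $f\circ\iota_\CC=\iota\circ f$. The Hurwitz problem is \emph{fully real} if every cover in $\HH$ has a real structure.
\end{definition}

If the covers have no automorphisms, this means that the real Hurwitz number of \cite{MR15} equals the complex one. We only use that a cover with a real structure is isomorphic to its \emph{conjugate} $\iota\circ f$.

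Let $\Gamma=\Gamma(\PP)$ be the group of isotopy classes of orientation-preserving homeomorphisms of $\DD$ fixing every point of $\PP$. It acts on $\HH$ by $f\mapsto\beta\circ f$.

\begin{definition}
The \emph{Galois group} of the Hurwitz problem is the image of $\Gamma$ in the symmetric group of $\HH$.
\end{definition}

For $h=0$ and $n\ge3$ we have $\Gamma=\pi_1(M_{0,n})$, and the Galois group is the monodromy group of the Hurwitz space over $M_{0,n}$. It is solvable if and only if the rational functions on the Hurwitz space can be expressed by radicals in the branch points.

\begin{definition}
For $\beta\in\Gamma$ put $\bar\beta=\iota\beta\iota$. The \emph{totally real quotient} $G=G(\PP)$ is the quotient of $\Gamma$ by the relations $\beta=\bar\beta$ for all $\beta\in\Gamma$. If $h=0$ and all points of $\PP$ are real, we denote it by $G_n$.
\end{definition}

\begin{lemma}\label{lem:factor}
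Let $\Omega\subset\HH$ be $\Gamma$-invariant. If every cover in $\Omega$ is isomorphic to its conjugate, then the action of $\Gamma$ on $\Omega$ factors through $G$.
\end{lemma}

\begin{proof}
For $f\in\Omega$ we have $\iota\beta\iota f\cong\iota\beta f\cong\beta f$.
\end{proof}

\begin{remark}\label{rem:universal}
The same argument applies to any finite unramified cover of $M_{0,n}$, defined over $\R$, whose fibre over $\PP$ consists of real points. Conversely, given a finite $G$-set, the identity of the fibre extends to a real structure on the corresponding cover. So the monodromy groups of such covers are exactly the finite quotients of $G$.
\end{remark}

We collect some standard facts, see \cite[Chapters 1, 3 and 4]{FM12}. The Dehn twist along a circle $\gamma\subset\DD\setminus\PP$ satisfies $\overline{t_\gamma}=t_{\iota\gamma}^{-1}$. Hence
\begin{equation}\label{eq:twist}
t_\gamma^2=1\text{ in }G\quad\text{if }\iota\gamma=\gamma .
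\end{equation}
For $p\in\PP$ let $F_p=\pi_1(\DD\setminus(\PP\setminus\{p\}),p)$. Pushing $p$ along loops gives a homomorphism $\Push_p:F_p\to\Gamma$. Its image is the kernel of the surjection $\Gamma(\PP)\to\Gamma(\PP\setminus\{p\})$. The class $\Push_p(x)$ acts on $F_p$ as conjugation by $x$. If $x$ is simple, then $\Push_p(x)=t_at_b^{-1}$, where $a$ and $b$ are the boundary circles of a neighbourhood of $x$. Moreover,
\begin{equation}\label{eq:push}
\beta\Push_p(x)\beta^{-1}=\Push_p(\beta x),\qquad
\overline{\Push_p(x)}=\Push_{\iota p}(\iota x).
\end{equation}

Let $N_p$ be the image of $F_p$ in $G$. It is a finitely generated normal subgroup. For an $\iota$-invariant subset $\PP'\subset\PP$, the forgetful map commutes with $\beta\mapsto\bar\beta$, and therefore
\begin{equation}\label{eq:forget}
G(\PP')=G(\PP)\Big/\prod_{p\in\PP\setminus\PP'}N_p .
\end{equation}
In particular, $G=\prod_{p\in\PP}N_p$ if $h=0$.

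Finally, let $x,y$ be simple loops that meet only at the base point. Then one of the products $x^{\pm1}y^{\pm1}$ is homotopic to a simple loop. If $x,y$ are the positively oriented boundaries of two discs that meet only at the base point, then $xy$ is homotopic to a simple loop enclosing the punctures of both discs. On the sphere, two simple loops in $F_p$ which divide the punctures in the same way lie in one $\Gamma$-orbit, up to inversion.

\section{Simple loops and involutions}\label{sec:loops}

In this section $\DD$ is a sphere, $\iota$ is the reflection in the equator, and $p_0,\dots,p_k$ are real points in cyclic order, with $k\ge2$. For $1\le q\le k-1$, let $r_q\in F_{p_0}$ be the loop which runs through the upper hemisphere to a real point between $p_q$ and $p_{q+1}$ and returns along the mirror image. These loops form a free basis of $F_{p_0}$, and $\iota r_q=r_q^{-1}$. With $r_0=r_k=1$, the elements $g_q=r_{q-1}^{-1}r_q$ are standard simple loops around the points $p_q$, and $g_1\cdots g_k=1$.

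\begin{definition}
The group $\Lambda_k$ is the quotient of $F_{p_0}$ by the relations $(\beta r_q)^2=1$ for $\beta\in\Gamma$ and $1\le q\le k-1$. Equivalently, we kill the square of every simple loop that separates $p_1,\dots,p_q$ from $p_{q+1},\dots,p_k$ for some $q$.
\end{definition}

We write $\rho_q$ for the image of $r_q$, and keep the name $g_q$ for $\rho_{q-1}\rho_q$. A prime on a group denotes its commutator subgroup. We use three immediate properties of $\Lambda_k$.
\begin{itemize}
\item The quotient $\Lambda_k/\Lambda_k'$ is $(\Z/2)^{k-1}$, with basis $\rho_1,\dots,\rho_{k-1}$.
\item The subgroup generated by all $\rho_q$ except $\rho_j$ is the image of a homomorphism from $\Lambda_{k-1}$ which matches the generators in order. To see this, treat a disc around $p_j$ and $p_{j+1}$ as a single puncture.
\item The group $\Gamma$ acts on $\Lambda_k$ and sends each $g_q$ to a conjugate. For $0\le q<t\le k-1$, the twist around $p_{q+1},\dots,p_t$ conjugates $g_{q+1},\dots,g_t$ by their product. It induces the automorphism
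\[
T_{q,t}:\ \rho_s\longmapsto
\begin{cases}\rho_t\rho_q\,\rho_s\,\rho_t\rho_q&\text{if }q<s<t,\\ \rho_s&\text{otherwise.}\end{cases}
\]
\end{itemize}

The following familiar way of removing double points is used here and again in section \ref{sec:simple}.

\begin{construction}\label{con:finger}
Let $\alpha$ be a path in general position which ends at a puncture, or on the boundary of a disc that it does not otherwise meet. Suppose $\alpha$ has a double point. Choose $t_1<t_2$ with $\alpha(t_1)=\alpha(t_2)$ and $t_2$ maximal. The \emph{shortcut} $\alpha''$ is obtained by omitting the part between $t_1$ and $t_2$. The \emph{detour} $\alpha'$ is obtained by sliding the strand at time $t_1$ along the final segment $\alpha([t_2,1])$ and across the puncture or disc. Both paths have fewer double points than $\alpha$.
\end{construction}

Let $\Delta$ be a punctured disc with base point on its boundary. A path $\alpha$ from the base point to a puncture $z$ defines a \emph{lasso} $\lambda(\alpha)$: follow $\alpha$, circle $z$ positively, and return. The lassos around $z$ form a conjugacy class. We call a lasso simple if $\alpha$ can be chosen embedded.

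\begin{lemma}\label{lem:lasso}
Let $L$ be the subgroup generated by the simple lassos around $z$. Every lasso around $z$ is conjugate to a simple one by an element of $L$. In particular, $L$ is normal.
\end{lemma}

\begin{proof}
In construction \ref{con:finger}, the path $\alpha$ is homotopic to $\lambda(\alpha'')^{\pm1}\alpha'$. Therefore $\lambda(\alpha)=\lambda(\alpha'')^{\pm1}\lambda(\alpha')\lambda(\alpha'')^{\mp1}$. Now use induction on the number of double points.
\end{proof}

Let $K_k\subset\Lambda_k'$ be the normal subgroup of $\Lambda_k$ consisting of the products of an even number of conjugates of $\rho_1$. Note that $\rho_1$ is central modulo $K_k$. For $k\ge3$, let $M$ and $A$ be the normal closures of
\[
g_2=\rho_1\rho_2\qquad\text{and}\qquad z=g_2^2,
\]
respectively. Then $A\subset K_k\cap M$. We say that $x$ \emph{inverts} $y$ if $xyx^{-1}=y^{-1}$.

\begin{lemma}\label{lem:commute}
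The subgroups $K_k$ and $M$ commute with each other.
\end{lemma}

\begin{proof}
The simple loop $g_2$ bounds a disc $\Delta$ containing all punctures except $p_2$, and $F_{p_0}$ is the fundamental group of this punctured disc. Let $\ell$ be a simple lasso around $p_1$ in $\Delta$. Then $\ell^2=1$ in $\Lambda_k$. Also $\ell g_2^{\pm1}$, for a suitable sign, is a simple loop enclosing $p_1$ and $p_2$, so its square is trivial. Hence $\ell$ inverts $g_2$.

By lemma \ref{lem:lasso}, every element of $K_k$ is a product of such lassos. The number of factors is even, as one sees in $\Lambda_k/\Lambda_k'$. So $K_k$ centralizes $g_2$. Being normal, it centralizes $M$.
\end{proof}

\begin{lemma}\label{lem:A}
The group $A$ is abelian and can be generated by $2^{k-3}$ elements.
\end{lemma}

\begin{proof}
By lemma \ref{lem:commute}, both $K_k$ and $M$ centralize $A$. So $A$ is abelian, and it is a module over $Q=\Lambda_k/K_kM$, generated by $z$. In $Q$ the element $\rho_1=\rho_2$ is central. It inverts $z$, so it acts on $A$ by $-1$.

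Fix $3\le t\le k-1$ and put
\[
a=\rho_1,\qquad b=\rho_2\rho_1\rho_2,\qquad u=(a\rho_t)^2,\qquad v=(b\rho_t)^2 .
\]
For $1<s<t$, the relation $T_{1,t}(\rho_s)^2=1$ says that $\rho_s$ inverts $u$. Applying $T_{0,2}$, we see that $\rho_s$ inverts $v$ as well. The elements $\rho_1,\rho_2,\rho_t$ all invert $u$. Hence $b$ inverts $u$, and $v$ commutes with $u$. Since $z=ab$, we get
\[
\rho_tz\rho_t=(au)(bv)=z\,u^{-1}v ,
\]
and $\rho_s$ inverts $u^{-1}v$. In additive notation,
\begin{equation}\label{eq:rel}
(1+\rho_s)(1-\rho_t)\,z=0\qquad\text{for }3\le s<t\le k-1 .
\end{equation}

Next, let $3\le q\le k-1$. The automorphisms $T_{0,q}$ and $T_{2,q}$ preserve $K_k$, $M$ and $A$. They induce the same automorphism of $Q$, because $\rho_1=\rho_2$ is central there. So $T_{0,q}T_{2,q}^{-1}$ is $Q$-linear on $A$, and it sends $z$ to $\rho_q\cdot z$. Thus the annihilator of $z$ in $\Z[Q]$ is stable under right multiplication by $\rho_q$. It is therefore a two-sided ideal, and it annihilates all of $A$.

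By \eqref{eq:rel}, we have $\rho_s\rho_t=1+\rho_s-\rho_t$ as operators on $A$ for $3\le s<t$. Together with $\rho_s^2=1$, this expresses every word in $\rho_3,\dots,\rho_{k-1}$ through words with strictly decreasing indices. There are $2^{k-3}$ such words.
\end{proof}

To show that no further relations occur, we construct a representation. Let
\[
B_k=\Q\langle e_1,\dots,e_{k-1}\rangle\big/(e_se_t=e_t\text{ for }s\le t).
\]
The rewriting rules $e_se_t\to e_t$ are confluent, so the words with strictly decreasing indices form a basis. Put $V_0=B_k$, $V_k=0$, and $V_q=e_qB_k$ for $0<q<k$. Then $V_0\supset V_1\supset\dots\supset V_k$. We let $B_k$ act on itself by left multiplication.

\begin{lemma}\label{lem:rep}
The assignment $\rho_q\mapsto1-2e_q$ defines a homomorphism $\theta:\Lambda_k\to B_k^\times$. Its image preserves each $V_q$ and acts by scalars on each $V_{q-1}/V_q$.
\end{lemma}

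\begin{proof}
First define $\theta$ on the free group $F_{p_0}$. The element $r_q$ acts by $-1$ on $V_q$ and by $1$ on $B_k/V_q$. This gives the second assertion. It also shows that $g_1$ acts by $-1$ on $V_1$, and that $g_j$ acts trivially on $V_j$ and on $B_k/V_{j-1}$ for $j\ge2$. The same holds for all conjugates of these elements.

For $\beta\in\Gamma$ we have
\[
\beta r_q=(\beta g_1)\cdots(\beta g_q)=\big((\beta g_{q+1})\cdots(\beta g_k)\big)^{-1},
\]
where $\beta g_j$ is conjugate to $g_j$. By the first expression, $\beta r_q$ acts by $-1$ on $V_q$. By the second, it acts by $1$ on $B_k/V_q$. Hence its square acts trivially.
\end{proof}

Recall that a group is polycyclic if it has a finite subnormal series with cyclic factors. The number of infinite factors is its \emph{Hirsch length}, which is additive in extensions \cite[Section 5.4]{Rob96}.

\begin{proposition}\label{prop:lambda}
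The group $\Lambda_k'$ is torsion-free and nilpotent, of Hirsch length $2^{k-1}-k$. It meets the centre of $\Lambda_k$ trivially.
\end{proposition}

\begin{proof}
For $k=2$ we have $K_2=\Lambda_2'=1$. Let $k\ge3$ and consider the chain $A\subset K_k\subset\Lambda_k'$.

Modulo $A$, the element $g_2$ commutes with $\rho_1$, and by lemma \ref{lem:commute} with all conjugates of $\rho_1$. So $M$ centralizes these conjugates modulo $A$. Since $\Lambda_k=M\cdot\langle\rho_1,\rho_3,\dots,\rho_{k-1}\rangle$, it follows that $K_k/A$ is a quotient of $K_{k-1}$. Since $\rho_1$ is central modulo $K_k$, the group $\Lambda_k'/K_k$ is a quotient of $\langle\rho_2,\dots,\rho_{k-1}\rangle'$, and hence of $\Lambda_{k-1}'$. By lemma \ref{lem:A} and induction, $K_k$ and $\Lambda_k'$ have subnormal series with at most
\begin{equation}\label{eq:lengths}
2^{k-2}-1\qquad\text{and}\qquad 2^{k-1}-k
\end{equation}
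cyclic factors, respectively.

Now consider the images under $\theta$. One computes $\theta(z)=1+4e_2(1-e_1)$. We have $(1-e_1)e_t=0$ for all $t$. So for $w\in\langle\rho_3,\dots,\rho_{k-1}\rangle$ we get
\[
\theta(wzw^{-1})=1+4\,\theta(w)\,e_2(1-e_1),
\]
and multiplying such elements amounts to adding their second summands. The elements $\theta(w)$ span the subalgebra generated by $e_3,\dots,e_{k-1}$. It has dimension $2^{k-3}$, and right multiplication by $e_2(1-e_1)$ is injective on it. Thus $\theta(A)$ has rank $2^{k-3}$.

There are two algebra homomorphisms $B_k\to B_{k-1}$ with $e_s\mapsto e_{s-1}$ for $s\ge2$ that we need. The one with $e_1\mapsto e_1$ kills $\theta(A)$ and maps $\theta(K_k)$ onto $\theta(K_{k-1})$. The one with $e_1\mapsto1$ kills $\theta(K_k)$ and maps $\theta(\Lambda_k')$ onto $\theta(\Lambda_{k-1}')$. By induction, the Hirsch lengths of $\theta(K_k)$ and $\theta(\Lambda_k')$ are at least the numbers in \eqref{eq:lengths}.

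Consequently all factors in our series for $\Lambda_k'$ are infinite, and $\Lambda_k'$ is torsion-free of the stated Hirsch length. The kernel of $\theta$ on $\Lambda_k'$ has Hirsch length zero, so it is trivial. By lemma \ref{lem:rep}, the group $\theta(\Lambda_k')$ acts trivially on each $V_{q-1}/V_q$. Hence $\Lambda_k'$ is nilpotent.

Finally, let $x\in\Lambda_k'$ be central in $\Lambda_k$. Put $e_k=0$. Then $\theta(x)$ commutes with all $e_q$, so it preserves $W_q=\{y\in V_{q-1}:e_qy=0\}$. Since $V_{q-1}=W_q\oplus V_q$, it acts trivially on $W_q$. As $B_k=W_1\oplus\dots\oplus W_k$, we conclude that $\theta(x)=1$ and $x=1$.
\end{proof}

\section{The structure theorem}\label{sec:main}

We return to an arbitrary triple $(\DD,\iota,\PP)$.

\begin{theorem}\label{thm:main}
The totally real quotient has the following structure.
\begin{enumerate}
\item For $n\ge3$ we have $G_n/G_n'\cong(\Z/2)^{n(n-3)/2}$. The group $G_n'$ is torsion-free and nilpotent, of Hirsch length $2^{n-1}-1-\binom n2$.
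\item If $h=0$, then for every $\iota$ and $\PP$ the group $G$ has a nilpotent normal subgroup whose index is a power of two.
\item If $h\ge1$, then $N=\prod_{p\in\PP}N_p$ is a finite $2$-group, and $G/N$ is a quotient of $\Sp_{2h}(\F_2)$. If $\iota$ acts non-trivially on $H_1(\DD;\F_2)$, then $G$ is a finite $2$-group.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Fitting's theorem: a product of finitely many nilpotent normal subgroups is nilpotent \cite[5.2.8]{Rob96}. The proof has four steps.

\smallskip
\emph{Step 1: real points on the sphere.}
We prove (a) by induction, the group $G_3$ being trivial. Let $n=k+1\ge4$ and use the notation of section \ref{sec:loops}. Since $\iota r_q=r_q^{-1}$, equation \eqref{eq:push} shows that $\Push_{p_0}(\beta r_q)$ has trivial square in $G_n$ for all $\beta$. With \eqref{eq:forget} we obtain an exact sequence
\begin{equation}\label{eq:exact}
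\Lambda_k\longrightarrow G_n\longrightarrow G_{n-1}\longrightarrow1 .
\end{equation}

The abelianization $H_1(M_{0,n};\Z)\cong\Z^{n(n-3)/2}$ of $\Gamma$ is generated by twists. The circles $\gamma$ and $\iota\gamma$ divide $\PP$ in the same way, so $\beta\mapsto\bar\beta$ acts on it by $-1$. This gives the formula for $G_n/G_n'$. Comparing orders in the abelianization of \eqref{eq:exact}, we see that $\Lambda_k/\Lambda_k'$ injects into $G_n/G_n'$. In particular, the kernel of $\Lambda_k\to G_n$ lies in $\Lambda_k'$.

On the other hand, $\iota$ induces the identity on $\Lambda_k$. So the action of $\Gamma$ on $\Lambda_k$ factors through $G_n$. As $\Push_{p_0}(x)$ acts as conjugation by $x$, the kernel of $\Lambda_k\to G_n$ is central. By proposition \ref{prop:lambda} it is trivial. We get $N_{p_0}\cong\Lambda_k$ and an exact sequence
\[
1\longrightarrow\Lambda_k'\longrightarrow G_n'\longrightarrow G_{n-1}'\longrightarrow1 .
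\]
Hence $G_n'$ is torsion-free and polycyclic, of Hirsch length
\[
\sum_{j=3}^{n-1}(2^{j-1}-j)=2^{n-1}-1-\binom n2 .
\]
For $p\ne p_0$, the subgroup $N_p$ maps onto the corresponding subgroup of $G_{n-1}$. So the last sequence also shows inductively that $G_n'=\prod_pN_p'$. By symmetry, each $N_p'$ is isomorphic to $\Lambda_k'$. By Fitting's theorem, $G_n'$ is nilpotent.

\smallskip
\emph{Step 2: moving a real point among arbitrary points.}
For a group $X$, let $X^2$ be the subgroup generated by all squares. Call $X$ \emph{square-nilpotent} if $X^2$ is nilpotent. This property passes to subgroups, quotients, central extensions and finite products of pairwise commuting subgroups. The group $\Lambda_k$ has it, since $\Lambda_k^2=\Lambda_k'$.

For (b) it suffices to show that each $N_p$ is square-nilpotent. Indeed, $\prod_pN_p^2$ is then nilpotent and normal. The quotient of $G$ by this subgroup is a product of finitely many finite normal $2$-subgroups, so it is a finite $2$-group.

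In this step, let $p$ be real, so that $\iota$ is a reflection. Let $q\in\PP$ lie in the open upper hemisphere, and let $x\in F_p$ be a simple lasso around $q$ in this hemisphere. By \eqref{eq:push}, the loop $x(\iota x)^{-1}$ is trivial in $N_p$. Hence so is every simple loop enclosing exactly $q$ and $\iota q$.

The loop $\iota x$ bounds a disc containing all punctures except $\iota q$. For every simple lasso $\ell$ around $q$ in this disc, $\ell(\iota x)^{-1}$ is a simple loop enclosing exactly $q$ and $\iota q$. So all these lassos have the same image in $N_p$. By lemma \ref{lem:lasso}, all conjugates of $x$ have this image. Thus $x=\iota x$ is central in $N_p$.

Let $\widetilde N$ be the quotient of $N_p$ by these central elements, for all $q$. It is a quotient of $\pi_1(\DD\setminus\{p_1,\dots,p_k\},p)$, where $p_1,\dots,p_k$ are the other real points of $\PP$. If $k\le1$, it is trivial. Otherwise, choose the symmetric loops $r_1,\dots,r_{k-1}$ so that they avoid the non-real points. Every mapping class of the sphere with the real marked points lifts to $\Gamma$. So \eqref{eq:push} shows, as in step 1, that the relations of $\Lambda_k$ hold in $\widetilde N$. Hence $\widetilde N$ and its central extension $N_p$ are square-nilpotent.

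\smallskip
\emph{Step 3: moving a non-real point.}
Let $h=0$ and $\iota p\ne p$. Identify $\DD$ with the round sphere so that $p$ and $\iota p$ are the poles and $\iota$ is the reflection in the equator or the antipodal map. After an equivariant isotopy, different $\iota$-orbits $O\subset\PP\setminus\{p,\iota p\}$ lie on different great circles through the poles. Thicken these circles to pairwise disjoint $\iota$-invariant sets $U_O$, each a union of two opposite open lunes.

Let $E_O\subset N_p$ be the subgroup given by loops in $U_O\cup\{p\}$. These subgroups generate $N_p$. They commute pairwise: by \eqref{eq:push}, pushing $p$ along a loop in $U_O\cup\{p\}$ equals, in $G$, pushing $\iota p$ along a loop in $U_O\cup\{\iota p\}$, and the latter is disjoint from $U_{O'}\cup\{p\}$ for $O'\ne O$. So it suffices to show that each $E_O$ is square-nilpotent. If $O$ is a real point, then $E_O$ is cyclic.

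Suppose that $O$ has two points, and put $\PP'=\{p,\iota p\}\cup O$. There are two $\iota$-invariant circles that cross in two points and have one point of $\PP'$ in each complementary region. Their twists generate $\Gamma(\PP')$. By \eqref{eq:twist}, the group $G(\PP')$ is a quotient of the infinite dihedral group, so it is square-nilpotent.

Put $E=\prod_{O'\ne O}E_{O'}$. This subgroup is normal in $N_p$ and is generated by lassos around the points of $\PP\setminus\PP'$. So it is the image of the kernel of
\[
F_p\longrightarrow\pi_1(\DD\setminus(\PP'\setminus\{p\}),p).
\]
The group $\Gamma$ acts on the right-hand side through $\Gamma(\PP')$. Hence $E$ is normal in $G$, and the kernel $L$ of $G\to G(\PP')$ contains $E$ and centralizes $N_p/E$. Thus $N_p/E$ is a central extension of the subgroup $N_p/(N_p\cap L)$ of $G(\PP')$. In turn, $E_O$ is a central extension of $E_O/(E_O\cap E)\cong N_p/E$. So $E_O$ is square-nilpotent, and (b) is proved.

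\smallskip
\emph{Step 4: positive genus.}
There is an $\iota$-invariant non-separating circle in $\DD\setminus\PP$. If $\DD/\iota$ has boundary, it is not a disc, and we take the preimage of a non-separating proper arc. Otherwise $\DD/\iota$ is a connected sum of $h+1\ge2$ projective planes, and we take the preimage of a one-sided circle with non-orientable complement. All non-separating circles lie in one $\Gamma$-orbit. By \eqref{eq:twist}, their twists have trivial square in $G$. Hence every non-separating simple loop has trivial square in $N_p$.

We claim that $N_p$ is an elementary abelian $2$-group. Choose a disc $\Delta$ with $p$ on its boundary and $\PP\setminus\{p\}$ in its interior, and standard generators $a_1,b_1,\dots,a_h,b_h$ outside $\Delta$. For any two of these generators $x,y$, some product $x^{\pm1}y^{\pm1}$ is simple and non-separating. So they commute in $N_p$.

In the same way, a non-separating simple loop outside $\Delta$ inverts every simple loop $y$ in $\Delta$. Applying this to $a_1$, $b_1$ and a simple product $a_1^{\pm1}b_1^{\pm1}$ gives $y^2=1$. Then $y$ commutes with all $a_i$ and $b_i$. Any two of the standard lassos in $\Delta$ have a simple product, so they commute as well. This proves the claim, and $N$ is a finite $2$-group.

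By \eqref{eq:forget} we have $G/N=G(\emptyset)$. The quotient of $\Gamma(\emptyset)$ by the squares of all non-separating twists is $\Sp_{2h}(\F_2)$, by Humphries' theorem \cite{Hum92}. (For $h=1,2$ this also follows because $\Gamma(\emptyset)$ is a quotient of the braid group on $3$ or $6$ strands, while $\Sp_2(\F_2)\cong S_3$ and $\Sp_4(\F_2)\cong S_6$.) The kernel of $\Sp_{2h}(\F_2)\to G/N$ contains all commutators with the element $\iota_*\in\Sp_{2h}(\F_2)$. If $\iota_*\neq1$, this kernel is non-trivial, as the centre of $\Sp_{2h}(\F_2)$ is trivial. It then has index at most two, since $\Sp_{2h}(\F_2)$ is $S_3$, $S_6$ or simple.
\end{proof}

\begin{corollary}\label{cor:galois}
Let $X$ be the Galois group of a fully real Hurwitz problem.
\begin{enumerate}
\item If $h=0$, then $X$ has a nilpotent normal subgroup whose index is a power of two. In particular, $X$ is solvable. If all branch points are real, $X$ is supersolvable.
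\item If $h\ge1$, then $X$ has a normal $2$-subgroup $Y$ such that $X/Y$ is a quotient of $\Sp_{2h}(\F_2)$. If $\iota$ acts non-trivially on $H_1(\DD;\F_2)$, then $X$ is a $2$-group.
\end{enumerate}
\end{corollary}

\begin{proof}
By lemma \ref{lem:factor}, $X$ is a finite quotient of $G$. Only supersolvability needs a comment. If all points are real, $X'$ is nilpotent, so it centralizes every chief factor of $X$ \cite[5.2.9]{Rob96}. Each chief factor is then an irreducible representation of an elementary abelian $2$-group over a prime field. Hence it is cyclic.
\end{proof}

By lemma \ref{lem:factor}, the corollary also holds for the monodromy of a single connected component of a Hurwitz space, if all its covers branched over $\PP$ are real.

\section{Covers with simple branch points}\label{sec:simple}

A branch point is \emph{simple} if its profile is $(2,1,\dots,1)$. We first bring three simple ramification points together. Arguments of this kind are familiar from the classification of generic covers \cite{BE84,GK87}. Given $f\in\HH$, call a closed disc $\Delta\subset\DD$ \emph{elementary} if its boundary avoids $\PP$ and exactly one component of $f^{-1}(\Delta)$ has degree greater than one.

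\begin{lemma}\label{lem:gather}
Two disjoint elementary discs $\Delta_1,\Delta_2$ are contained in an elementary disc that contains no further points of $\PP$.
\end{lemma}

\begin{proof}
Let $X_i$ be the component of degree greater than one over $\Delta_i$. The other components are discs, and $\CC$ is connected. So there is a path $\alpha$ from $\Delta_1$ to $\Delta_2$, with interior disjoint from $\Delta_1\cup\Delta_2\cup\PP$, which has a lift from $X_1$ to $X_2$. Choose such a path in general position with the least number of double points.

Suppose that it has a double point, and apply construction \ref{con:finger}. Lift the shortcut $\alpha''$ from the same initial point. By minimality, this lift does not end on $X_2$. So it ends on a component of degree one over $\Delta_2$. But then the slide across $\Delta_2$ lifts to $\CC$, and the lift of the detour $\alpha'$ ends at the same point as the lift of $\alpha$. This contradicts minimality.

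Hence $\alpha$ is embedded. A thin neighbourhood of $\Delta_1\cup\alpha\cup\Delta_2$ is a disc over which all ramification points lie in one component.
\end{proof}

\begin{theorem}\label{thm:simple}
Suppose that $d\ge3$ and that at least three branch points are simple. Then some cover in $\HH$ is not isomorphic to its conjugate. In particular, the Hurwitz problem is not fully real.
\end{theorem}

\begin{proof}
Take any $f\in\HH$. Applying lemma \ref{lem:gather} twice, we find an elementary disc $\Delta$ containing three simple branch points and no other point of $\PP$. Let $(\tau_1,\tau_2,\tau_3)$ be the monodromy along standard loops in $\Delta$. These transpositions generate a group with one non-trivial orbit, of size $m\in\{2,3,4\}$.

If $m=2$, we may assume $\tau_1=\tau_2=\tau_3=(1\,2)$. Replace $\tau_1$ and $\tau_2$ by $(2\,3)$ and keep the rest of the monodromy of $f$. The product $\tau_1\tau_2$ is unchanged, and the new monodromy group contains the old one. This gives a cover in $\HH$ with $m=3$. So we may assume $m\in\{3,4\}$.

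In both cases there are four such triples up to conjugation. For $m=3$ they are
\[
(a,a,b),\qquad(a,b,b),\qquad(a,b,a),\qquad(a,b,c),
\]
where $a,b,c$ are the transpositions of $S_3$. For $m=4$ they correspond to the four trees with three labelled edges. The twist around the first two points of $\Delta$ conjugates $\tau_1$ and $\tau_2$ by $\tau_1\tau_2$. It fixes the unique class in which $\tau_1$ and $\tau_2$ commute, and it permutes the other three cyclically. The twist around the last two points acts likewise, with a different fixed class. Together they generate $A_4$.

Let $Z\subset\Gamma$ be generated by these two twists. Restriction to $\Delta$ maps the $Z$-orbit of $f$ equivariantly onto the set of four classes. Suppose that all covers in $\HH$ are isomorphic to their conjugates. By lemma \ref{lem:factor}, the image of $Z$ in $G$ then has $A_4$ as a quotient.

For $h=0$ this contradicts theorem \ref{thm:main}(b), because $A_4$ is not nilpotent and has no non-trivial quotient of $2$-power order. For $h\ge1$, the two twists become trivial in $\Gamma(\emptyset)$. So the image of $Z$ lies in the $2$-group $N$, which is again a contradiction.
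\end{proof}

\begin{example}\label{ex:two}
With two simple branch points, there are fully real problems with arbitrarily many solutions. Let $m\ge2$ and $d=4m$. On $\mathbb P^1$ with the standard conjugation, prescribe the profile $(2,\dots,2)$ over $1$ and $-1$, the profile $(m,m,m,m)$ over $\infty$, and simple ramification over two points $x_1,x_2\in(-1,1)$. The source has genus zero.

The map $\varphi(w)=\frac12(w^m+w^{-m})$ is a Galois cover of degree $2m$, with ramification indices $2,2,m$ over $1,-1,\infty$. For $f\in\HH$, the branches of $\varphi^{-1}\circ f$ have trivial local monodromy, so they are single-valued on the sphere. Thus $f=\varphi\circ\psi$, where $\psi$ is the double cover branched at two points $w_i\in\varphi^{-1}(x_i)$. Up to the deck group of $\varphi$ there are $2m$ choices, so $|\HH|=2m$. The points $w_i$ lie on the unit circle. Hence the real structure $w\mapsto1/\bar w$ of $\varphi$ lifts to the double cover, and all $2m$ covers are real.
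\end{example}

\begin{example}
The symplectic group in corollary \ref{cor:galois} does occur. Let $\DD$ be an $M$-curve, that is, let $\iota$ have $h+1$ fixed circles. Then $\iota$ acts trivially on $H^1(\DD;\F_2)$ \cite{GH81}. So it lifts to each of the $2^{2h}-1$ connected unramified double covers. The square of a lift is a deck transformation that fixes the fibre over a real point, so the lift is an involution. This problem is fully real, and its Galois group is $\Sp_{2h}(\F_2)$.
\end{example}

\end{document}
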